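\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj*}{The separation conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\fu}{f^+}
\newcommand{\fl}{f^-}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Separation in Avoider--Enforcer games]{A short proof of the Avoider--Enforcer separation conjecture for trees and unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
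In the strict $(1:b)$ Avoider--Enforcer $H$-game, Avoider and Enforcer take turns claiming one and $b$ edges of $K_n$, respectively, and Avoider loses if she builds a copy of $H$. The outcome is not monotone in $b$, so the game has a lower and an upper threshold. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o conjectured that these have different orders of magnitude whenever $H$ is connected and has at least two edges. Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner and Tran proved this, with a polynomial gap, when $H$ has at most one cycle.

We give a short, self-contained proof of their theorem, with the same exponents. Enforcer uses a single strategy consisting of two rules, whatever the shape of $H$. The same strategy recovers the order of the lower threshold for all graphs with at most one cycle per component.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{positional game}, two players share out the elements of a finite board, and the winner is determined by the sets that they occupy; see \cite{ttt,book} for the general theory. This paper concerns \emph{Avoider--Enforcer} games, in which one player tries not to occupy any set from a given family. We first recall the problem and its history, and then describe the results and what is new in their proofs.

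\subsection{The $H$-game and its two thresholds}

Fix a graph $H$ with at least two edges. The \emph{strict $(1:b)$ $H$-game} is played on the edges of $K_n$. In each round Avoider claims one free edge, after which Enforcer claims $b$ free edges, or all that remain if there are fewer. Enforcer wins if Avoider's graph comes to contain a copy of $H$, and Avoider wins otherwise.

Increasing $b$ may help either player, which leads to two thresholds \cite{ae10,ae07}. The \emph{lower threshold} $\fl_H(n)$ is the largest integer such that Enforcer wins for all $b\le \fl_H(n)$. The \emph{upper threshold} $\fu_H(n)$ is the largest $b$ for which he wins. In all asymptotic statements $H$ is fixed and $n\to\infty$.

\begin{conj*}[\cite{ae10}]
If $H$ is connected and has at least two edges, then $\fl_H(n)=o(\fu_H(n))$.
\end{conj*}

Hefetz et al.~\cite{ae10} verified this for the path with two edges, and Grzesik et al.~\cite{stars} for all stars. General upper bounds on both thresholds were found by Bednarska-Bzd\k{e}ga \cite{af14}. Then Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner and Tran \cite{BBGT} settled the conjecture for trees and for \emph{unicyclic} graphs, that is, connected graphs with exactly one cycle. We know of no other proof of their result.

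\subsection{Our contributions}

We give simpler proofs of the following results, all of which are due to \cite{BBGT} and carry the same numbers there. Let $m(H)$ be the maximum of $e(F)/v(F)$ over all subgraphs $F\subseteq H$ with at least one vertex.

\begin{theorem}\label{thm:avoider}
Every graph $H$ with at least two edges satisfies $\fl_H(n)=O(n^{1/m(H)})$.
\end{theorem}

\begin{theorem}\label{thm:tight}
If moreover $m(H)\le 1$, then $\fl_H(n)=\Omega(n^{1/m(H)})$.
\end{theorem}

The main difficulty lies in the next statement. A \emph{threat} is a free edge which would complete a copy of $H$ in Avoider's graph.

\begin{theorem}\label{thm:threats}
For every tree or unicyclic graph $H$ with $h$ vertices and $e\ge 2$ edges there is $\gamma\in(0,1)$ with the following property. Suppose that $b\ge n$, that $b^{e-1}\le\gamma n^{e}$, and that $b$ is even if $H$ is unicyclic. Then Enforcer can force either a copy of $H$ in Avoider's graph or a position with at least $\gamma n^h/b^{e-1}$ threats. He can do so even if Avoider starts with an arbitrary set of edges and his first move consists of a prescribed number $r\in\{0,\dots,b\}$ of edges.
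\end{theorem}

\begin{theorem}\label{thm:upper}
Let $H$ have $h\ge 3$ vertices.
\begin{enumerate}[{\rm (i)}]
\item For a tree $H$ we have $\fu_H(n)=\Omega\big(n^{1+\frac1{h-2}}\big)$.
\item For a unicyclic $H$ we have $\fu_H(n)=\Omega\big(n^{1+\frac1{h+1}}\big)$.
\item For a unicyclic $H$ we have $\fu_H(n)=\Omega\big(n^{1+\frac1{h-1}}\big)$ along an infinite sequence of values of $n$.
\end{enumerate}
\end{theorem}

A tree has $1/m(H)=1+\frac1{h-1}$ and a unicyclic graph has $m(H)=1$. Theorems~\ref{thm:avoider} and~\ref{thm:upper} therefore give the main result.

\begin{cor}\label{cor:sep}
The separation conjecture is true for trees and unicyclic graphs on $h\ge3$ vertices. The ratio $\fu_H(n)/\fl_H(n)$ is $\Omega\big(n^{\frac1{(h-1)(h-2)}}\big)$ in the first case and $\Omega\big(n^{\frac1{h+1}}\big)$ in the second.
\end{cor}

\subsection{Comparison with earlier work}

As in \cite{BBGT}, Enforcer plays on a blow-up of $H$, makes Avoider build many disjoint copies of larger and larger subtrees, and spends his surplus edges in a region set aside for that purpose. In \cite{BBGT} he answers each of Avoider's moves so as to control the shape of her components. This takes four strategies, selected according to the length and location of the cycle in a contracted multigraph, together with a base case, clean-up stages, and a second reserve of edges for correcting parity.

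We replace these answers by an amortised count. Enforcer takes edges that are of no use to him for as long as there are any, and only then gives up a useful one. It does not matter how long the useless edges last. What matters is that he gives up at most $2b$ useful edges before Avoider has to join two partial copies of $H$. A partial copy is defined just by counting Avoider's edges in it, and every type of partial copy has its own quota, so neither the shape of her components nor the position of the cycle needs to be tracked. The rule of taking useless elements first, and the parity argument that goes with it, appear in the work of Ferber, Krivelevich and Naor \cite{FKN} on games with pairwise disjoint losing sets.

For Theorem~\ref{thm:tight}, the same strategy replaces the separate arguments of \cite{BBGT} for trees, odd cycles, even cycles and disconnected graphs. The remaining ingredients are not new. Lemma~\ref{lem:potential} comes from \cite{af14}, and Lemmata~\ref{lem:remainder}, \ref{lem:divisor} and~\ref{lem:closing}, along with the ideas of their proofs, come from \cite{BBGT}. We include short proofs of all four, so no earlier result is assumed.

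\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:short} we prove Theorem~\ref{thm:avoider} and deduce Theorem~\ref{thm:upper} from Theorem~\ref{thm:threats}, which is proved in Section~\ref{sec:blowup}. Section~\ref{sec:tight} contains the proof of Theorem~\ref{thm:tight} and is not needed for Corollary~\ref{cor:sep}. Section~\ref{sec:remarks} discusses open problems, and the two number theoretic lemmata are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[h]=\{1,\dots,h\}$ and $N=\binom n2$. The subgraph of $G$ induced by $U$ is $G[U]$, and $d_G(v)$ is the degree of $v$. We think of Enforcer as claiming his edges one at a time, so a \emph{moment} of the game may fall in the middle of his move. The following fact is standard.

\begin{fact}\label{fact:threats}
Let $t\ge1$ be such that $b+1$ divides $N-t$. Enforcer can win from any moment at which there are at least $t$ threats.
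\end{fact}

\begin{proof}
He fixes $t$ threats and claims only other edges until exactly $t$ free edges remain. It is then Avoider's turn. Unless she has already claimed one of the fixed threats, she must do so now.
\end{proof}

\section{Proofs of Theorems~\ref{thm:avoider} and~\ref{thm:upper}}\label{sec:short}

\subsection{Proof of Theorem~\ref{thm:avoider}}

We need a winning criterion for Avoider and a bias to which it applies.

\begin{lemma}\label{lem:potential}
Let $F$ be a graph with at least one edge, and let $q\ge e(F)\,n^{v(F)/e(F)}$ be an integer. If the remainder of $N$ modulo $b+1$ exceeds $q$, then Avoider can keep her graph $F$-free.
\end{lemma}

\begin{proof}
Put $\lambda=1+q/e(F)$. Give a copy of $F$ weight $0$ if it contains an edge of Enforcer, and otherwise weight $\lambda^{-j}$, where $j$ is the number of its free edges. The initial total weight is at most $n^{v(F)}\lambda^{-e(F)}<1$. The \emph{load} of an edge is the total weight of the copies containing it.

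Avoider always claims a free edge of minimum load, say $w$. This raises the total weight by $(\lambda-1)w=qw/e(F)$ and lowers no load. Enforcer then claims at least $q$ edges, even in the last round, each of load at least $w$. A copy contains at most $e(F)$ of them, so the total weight drops by at least $qw/e(F)$. Hence the final total is less than $1$, whereas a copy owned by Avoider would have weight $1$.
\end{proof}

\begin{lemma}\label{lem:remainder}
Fix an integer $t\ge1$, and let $q=q(n)$ be a positive integer with $q=o(N)$ and $N=o(q^{t+1})$. For large $n$ there is a positive integer $k\le 2^{t+3}q$ such that the remainder of $N$ modulo $k$ exceeds $q$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:avoider}}]
If no two edges of $H$ meet, then $m(H)=1/2$ and the trivial bound $\fl_H(n)<N$ suffices. Otherwise $m(H)\ge2/3$. Choose $F\subseteq H$ with $e(F)/v(F)=m(H)$, and let $q=\lceil e(F)n^{1/m(H)}\rceil$. Lemma~\ref{lem:remainder} applies with $t=\lceil 2m(H)\rceil$ and gives some $k=O(q)$. By Lemma~\ref{lem:potential}, Avoider wins when $b=k-1$.
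\end{proof}

\subsection{Deriving Theorem~\ref{thm:upper} from Theorem~\ref{thm:threats}}

This time we want an even bias which leaves a small remainder.

\begin{lemma}\label{lem:divisor}
Let $x\le n/2$ be a positive odd integer, and let $k\in[2x]$ satisfy $k\equiv n-1\pmod{2x}$. Then there is an even $b$ with $xn\le b\le 2xn$ such that $b+1$ divides $N-\binom{k+1}2$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
If $H$ is the path with two edges, then Enforcer wins with $b=N-2$ by leaving Avoider an edge adjacent to her first one. So let $e=e(H)\ge3$, and take $\gamma$ from Theorem~\ref{thm:threats}. Suppose that $x$ and $k$ are as in Lemma~\ref{lem:divisor} and satisfy
\begin{equation}\label{eq:x}
(2x)^{e-1}\le\gamma n\qquad\text{and}\qquad k^2(2x)^{e-1}\le\gamma n^{h-e+1}.
\end{equation}
By the first inequality, Theorem~\ref{thm:threats} applies to the bias $b$ given by the lemma. By the second, it yields a copy of $H$ or at least $k^2\ge\binom{k+1}2$ threats. Enforcer thus wins by Fact~\ref{fact:threats}, and $\fu_H(n)\ge xn$. It remains to choose $x$ so that \eqref{eq:x} holds.

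(i) Here $e=h-1$. Take the largest odd $x$ with $(2x)^{h-2}\le\gamma n$, and note that $k^2\le(2x)^2\le n$ because $h\ge4$.

(ii) Here $e=h$. Take the largest odd $x$ with $(2x)^{h+1}\le\gamma n$, and use $k\le2x$.

(iii) Take any odd $x$ and put $n=\lceil1/\gamma\rceil(2x)^{h-1}+2$, so that $k=1$.
\end{proof}

\section{Games on a blow-up}\label{sec:blowup}

\subsection{The general setup}

In this section $H$ is a graph on $[h]$, $n\ge h$, and either $H$ is a forest, or $H$ is unicyclic and $b$ is even. In the unicyclic case we assume that Avoider's graph stays $H$-free, since otherwise Enforcer has won. Play may start from any position in which Enforcer owns no edges and has at most $b$ edges to claim before Avoider's next move.

Fix a real number $B\ge\max\{b,n\}$ and put $\mu(s)=n^s/B^{s-1}$. Then $\mu$ is non-increasing and
\begin{equation}\label{eq:mu}
\mu(s)\mu(t)=B\mu(s+t).
\end{equation}

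Choose disjoint sets $V_1,\dots,V_h$ of $\lfloor n/h\rfloor$ vertices each. The \emph{blow-up} $\B$ is the graph on their union which consists of all edges between $V_i$ and $V_j$ for $ij\in E(H)$. The \emph{type} of a set $K\subseteq V(\B)$ is $\{i:K\cap V_i\ne\emptyset\}$.

At a given moment, $K$ is \emph{clean} if it has at most one vertex in each $V_i$ and Enforcer owns no edge of $\B[K]$. A clean set $K$ is a \emph{piece} if $\B[K]$ is connected and Avoider owns at least $|K|-1$ of its edges. In that case $\B[K]$ is a copy of an induced subgraph of $H$. So Avoider owns all of its edges if $H$ is a forest, and all but at most one if $H$ is unicyclic.

\begin{defn}
Let $\cP$ be a partition of $[h]$ and let $c>0$. A \emph{$(\cP,c)$-system} is a family of disjoint pieces, with types in $\cP$, such that
\begin{enumerate}[(S1)]
\item for each $R\in\cP$, at least $c\mu(|R|)$ of the pieces have type $R$;
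\item the union of any two pieces of different types is clean.
\end{enumerate}
Two parts of $\cP$ are \emph{adjacent} if an edge of $H$ joins them.
\end{defn}

By (S1), every part of such a partition induces a connected subgraph of $H$.

\subsection{Proof of Theorem~\ref{thm:threats}}

We shall show that Enforcer can make the partition coarse.

\begin{prop}\label{prop:system}
There is $\delta=\delta(h)\in(0,1/h)$ such that Enforcer can force, for some $\cP$, a $(\cP,\delta)$-system in which $\delta\mu(|S|+|T|)<1$ for all adjacent parts $S,T$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:threats}}]
Let $\gamma=\delta^2$ and $B=b$. The hypotheses give $n\ge1/\gamma\ge h$ and $\delta\mu(e)\ge1$. Hence any two adjacent parts of the partition given by Proposition~\ref{prop:system} have more than $e$ vertices in total.

If $H$ is unicyclic, then $e=h$ and there is only one part. Each of the at least $\delta n^h/b^{h-1}$ disjoint pieces contains a threat.

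If $H$ is a tree, then $e=h-1$ and there are at most two parts. If there is one, Avoider owns a copy of $H$. If there are two, $S$ and $T$, then every piece of type $S$ is joined to every piece of type $T$ by one edge of $\B$. By (S2), this edge is a threat unless Avoider already owns a copy of $H$. There are at least $\delta^2\mu(|S|)\mu(|T|)=\gamma n^h/b^{h-2}$ such edges.
\end{proof}

\subsection{The main lemma and the proof of Proposition~\ref{prop:system}}

\begin{lemma}[\textbf{Inductive step}]\label{lem:step}
Let $0<c\le1$ and $c'=c^2/(2^{h+8}h)$. Suppose that at some moment there is a $(\cP,c)$-system, and that $c'\mu(|S|+|T|)\ge1$ for some adjacent parts $S,T$. Then Enforcer can force a $(\cP',c')$-system with $|\cP'|<|\cP|$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:system}}]
Put $c_0=1/(2h)$, $c_{j+1}=c_j^2/(2^{h+8}h)$ and $\delta=c_h$. At the start, the single vertices of $\B$ form a system with constant $c_0$ for the partition into singletons. Enforcer applies Lemma~\ref{lem:step} for as long as $\delta\mu(|S|+|T|)\ge1$ for some adjacent parts $S,T$. The number of parts drops each time, so there are fewer than $h$ applications. In particular $c'\ge\delta$ in each of them, and the hypothesis of the lemma is met.
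\end{proof}

\subsection{The inductive step}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:step}}]
Since $\mu$ is non-increasing, we may assume that $s=|S|+|T|$ is minimal among pairs of adjacent parts. There are at least $c\mu(s)\ge2$ pieces of each of the types $S$ and $T$. For each of these two types, Enforcer \emph{marks} between one third and two thirds of the pieces. All other pieces of the system are \emph{unmarked}.

Enforcer keeps a list $\cC$ of disjoint pieces, initially the given system. Whenever the union of two members of $\cC$ is a piece, he at once replaces them by their union. We call this a \emph{merger}, and the resulting piece \emph{new}. Mergers are only bookkeeping. They are carried out one at a time, and play resumes when no more are possible. The type of a new piece contains two adjacent parts, so it has size at least $s$. Enforcer \emph{stops} as soon as, for some $U\subseteq[h]$, the list contains at least $c'\mu(|U|)$ new pieces of type $U$.

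A free edge is \emph{live} if it lies in $\B[K\cup K']$ for some $K,K'\in\cC$, possibly equal, whose union is clean. All other free edges of $K_n$ are \emph{dead}. Until he stops, Enforcer chooses each of his edges as follows.
\begin{enumerate}[(a)]
\item If there is a dead edge, he claims one.
\item Otherwise he claims a live edge between two distinct marked members of $\cC$. We call this edge a \emph{sacrifice}.
\end{enumerate}
Neither rule takes an edge of $\B$ inside a member of $\cC$, so the members remain pieces. The next three claims hold for as long as Enforcer has been able to follow the rules. We then deduce that he always can.

\begin{claim}\label{cl:few}
Before Enforcer stops, there have been at most $h2^hc'\mu(s)$ mergers. Moreover, $\cC$ contains at least $c\mu(|R|)/4$ unmarked pieces of each type $R\in\cP$, and at least $c\mu(|R|)/4$ marked ones if $R\in\{S,T\}$.
\end{claim}

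\begin{proof}
For each $U$ the list has fewer than $c'\mu(|U|)$ new pieces of type $U$. So it has at most $2^hc'\mu(s)$ new pieces, each formed by fewer than $h$ mergers. Likewise, at most $2^hc'\mu(|R|)\le c\mu(|R|)/12$ new pieces have a type containing $R$. Each of these has used up one piece of type $R$, and $\frac13-\frac1{12}=\frac14$.
\end{proof}

\begin{claim}\label{cl:clean}
If $K,K'\in\cC$ have disjoint types and no sacrifice joins them, then $K\cup K'$ is clean.
\end{claim}

\begin{proof}
By (S2), the set $K\cup K'$ was clean initially. If it no longer is, consider the first edge of $\B[K\cup K']$ that Enforcer claimed. At that time its ends lay in members of $\cC$ contained in the clean set $K\cup K'$. So the edge was live, and hence is a sacrifice. As $K$ and $K'$ are clean, it joins them.
\end{proof}

\begin{claim}\label{cl:toll}
In any period of play without a merger, Enforcer makes at most $2b$ sacrifices.
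\end{claim}

\begin{proof}
We first show that a merger occurs whenever Avoider claims a live edge. If the edge joins two members of $\cC$, their union becomes a piece. If it lies inside a member $K$, then $H$ is unicyclic and Avoider now owns all $|K|$ edges of $\B[K]$. Her graph is $H$-free, so the type of $K$ is not $[h]$, and an edge of $H$ joins it to some part $R$ outside it. By Claim~\ref{cl:few} there is an unmarked $K'\in\cC$ of type $R$. The set $K\cup K'$ is clean by Claim~\ref{cl:clean}, and the connected graph $\B[K\cup K']$ has at least $|K|+|K'|-1$ edges of Avoider. So $K\cup K'$ is a piece.

Thus Avoider claims only dead edges during the period. Let $d$ be the number of edges of $H$ between $S$ and $T$. As $H[S]$ and $H[T]$ are connected, either $d=1$, or $d=2$ and $H$ is unicyclic. Just before a sacrifice there are no dead edges. Also, all $d$ edges of $\B$ between the two marked pieces concerned are free, since their union is clean and they have not been merged. Hence just after the sacrifice there are exactly $d-1$ dead edges. Claiming a dead edge, by either player, creates no further dead edges.

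Now consider the edges claimed in the period, from its first sacrifice onwards. If $d=1$, no dead edge appears, so Avoider claims none of them. If $d=2$, they are alternately sacrifices and dead edges. Consecutive moves of Avoider are $b+1$ places apart in this sequence, and $b+1$ is odd, so she claims at most one of them. In both cases Enforcer claims at most $2b$.
\end{proof}

Consider any moment before Enforcer stops. By Claims~\ref{cl:few} and~\ref{cl:toll}, and since $c'\mu(s)\ge1$, the number of sacrifices so far is at most
\begin{equation}\label{eq:spent}
2b\big(h2^hc'\mu(s)+1\big)\le 4Bh2^hc'\mu(s)=\frac{c^2}{64}B\mu(s).
\end{equation}
By Claim~\ref{cl:few} and \eqref{eq:mu}, the number of pairs of marked members of $\cC$ of types $S$ and $T$ is at least
\begin{equation}\label{eq:budget}
\frac{c\mu(|S|)}4\cdot\frac{c\mu(|T|)}4=\frac{c^2}{16}B\mu(s).
\end{equation}
So some such pair is joined by no sacrifice, and its union is clean by Claim~\ref{cl:clean}. When no merger is pending, the edges of $\B$ between these two pieces are therefore free and live. Hence Enforcer can always follow the rules, and the board is not exhausted before he stops. As the game is finite, he does stop, say with the type $U$.

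Let $\cP'$ consist of $U$ and the parts $R\in\cP$ outside $U$. Keep the members of $\cC$ of type $U$ and the unmarked members of these types $R$. The last merger involved none of these types $R$, so Claim~\ref{cl:few} and the stopping rule give (S1) with the constant $c'\le c/4$. No sacrifice touches an unmarked piece, so Claim~\ref{cl:clean} gives (S2).
\end{proof}

\section{Lower bound on the lower threshold}\label{sec:tight}

To prove Theorem~\ref{thm:tight} we must handle odd biases as well. We do so by applying Proposition~\ref{prop:system} only to forests, for which parity plays no role. When $H$ has cycles, Enforcer forces a spanning forest of $H$ while staying away from the edges that would close them.

\subsection{Two tools}

The gap between \eqref{eq:spent} and \eqref{eq:budget} allows Enforcer to leave part of the board alone.

\begin{obs}\label{obs:zone}
Proposition~\ref{prop:system} remains true for forests, with $B=n$, if Enforcer may not claim edges from a set $Z$ disjoint from $E(\B)$, provided that Avoider makes at most $\delta n^2/b$ moves in $Z$. The set $Z$ may shrink immediately after any of these moves.
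\end{obs}

\begin{proof}
In the proof of Lemma~\ref{lem:step}, regard the edges currently in $Z$ as neither live nor dead. Claims~\ref{cl:few} and~\ref{cl:clean} are unaffected, and the proof of Claim~\ref{cl:toll} applies to every period with no merger and no move in $Z$. So the bound \eqref{eq:spent} grows by at most $2\delta n^2\le2c'n^2\le c^2n^2/64$. As $B\mu(s)=n^2$, it stays below \eqref{eq:budget}.
\end{proof}

The second tool, essentially \cite[Lemma 4.5]{BBGT}, will limit the number of Avoider's moves in $Z$.

\begin{lemma}\label{lem:closing}
Let $J$ be a unicyclic graph with at most $h$ vertices. In any graph $G$ there are at least $e(G)-h\,v(G)$ pairs of vertices $xy$ such that $G\cup\{xy\}$ contains a copy of $J$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph formed by these pairs. If the lemma fails, take a minimal set $U$ with $e(G[U])-e(\Gamma[U])>h|U|$, and restrict both graphs to $U$. By minimality,
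\begin{equation}\label{eq:deg}
d_G(v)>d_\Gamma(v)+h\qquad\text{for all }v\in U.
\end{equation}
In particular, all degrees in $G$ exceed $h$. Let $k$ be the length of the cycle of $J$. Take a path in $G$ on $k-1$ vertices, with ends $x,y$ labelled so that $d_G(x)\le d_G(y)$. For every neighbour $z$ of $y$ outside the path, the pair $xz$ closes a $k$-cycle, which extends greedily to a copy of $J$. Thus $d_\Gamma(x)\ge d_G(y)-h\ge d_G(x)-h$, contradicting \eqref{eq:deg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tight}}]
Let $V(H)=[h]$, let $\delta=\delta(h)$, and let $n$ be large. Since $m(H)\le1$, every component of $H$ is a tree or is unicyclic.

\smallskip\noindent\textbf{Case 1:} $H$ is a forest.
Let $\ell$ be the order of its largest component, so that $1/m(H)=\ell/(\ell-1)$. Put $B=(\delta n^\ell)^{1/(\ell-1)}\ge n$, and apply Proposition~\ref{prop:system} with any $b\le B$. Two adjacent parts would lie in one component of $H$, and $\delta\mu(\ell)=1$, so no two parts are adjacent. The parts are therefore the components of $H$, and one piece of each type gives a copy of $H$ in Avoider's graph.

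\smallskip\noindent\textbf{Case 2:} $H$ has unicyclic components $H_1,\dots,H_t$, where $t\ge1$.
Now $m(H)=1$, and we show that Enforcer wins whenever $b\le\delta n/(t(h+2))$. Delete an edge $u_iv_i$ from the cycle of each $H_i$ to obtain a spanning forest $F$ of $H$. Let $\B$ be the blow-up of $F$. The set $X_i=V_{u_i}\cup V_{v_i}$ spans no edge of $\B$.

\smallskip\noindent\emph{Stage I.}
Initially let $Z_i$ consist of all edges inside $X_i$. If Avoider ever owns $(h+1)n$ of them, then Lemma~\ref{lem:closing} gives $n$ edges of $Z_i$, each of which together with her graph contains a copy of $H_i$ inside $X_i$. At that moment $Z_i$ shrinks, once and for all, to these $n$ edges. Hence Avoider makes at most $t(h+2)n\le\delta n^2/b$ moves in $Z=\bigcup_iZ_i$.

Enforcer applies Observation~\ref{obs:zone} to $F$ and $Z$. Since $\delta\mu(s)=\delta n\ge1$ for all $s$, the parts of the resulting system are the components of $F$, and there are at least $\delta n$ pieces of each type. In particular, Avoider owns a copy of every tree component of $H$ within the corresponding sets $V_j$. Also, for each $i$ there is a set $Y_i\subseteq Z_i$ of at least $\delta n$ edges, none of them Enforcer's, any one of which gives Avoider a copy of $H_i$ within $\bigcup_{j\in V(H_i)}V_j$. Indeed, if $Z_i$ has shrunk we take $Y_i=Z_i$. Otherwise we take the edge between $V_{u_i}$ and $V_{v_i}$ in each piece of type $V(H_i)$. Copies of different components obtained in this way are disjoint, so it suffices to make Avoider own an edge of every $Y_i$.

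\smallskip\noindent\emph{Stage II.}
Call $Y_i$ \emph{open} while Avoider owns none of its edges. Enforcer claims an edge of an open set only when no other edge is free. After a move in which he does so, either the game is over or Avoider must claim an edge of an open set, which then ceases to be open. So he makes at most $t$ such moves, and claims at most $tb<\delta n$ edges from open sets. It follows that no set is open when the game ends.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

It is conjectured in \cite{BBGT} that Theorem~\ref{thm:upper}(iii) holds for all large $n$. The difference between parts (ii) and (iii) comes entirely from the choice of the bias in Lemma~\ref{lem:divisor}, and our argument does not narrow it.

It is also conjectured there that $\fl_H(n)=\Theta(n^{1/m(H)})$ for every $H$ with at least two edges. The analogous statement for Waiter--Client games was proved by Nenadov \cite{nenadov}. When $m(H)>1$ the relevant biases are $o(n)$, and one expects Avoider's graph to contain far more than $n$ copies of a given tree. A strategy along the lines of Lemma~\ref{lem:step} would then have to work with overlapping pieces.

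\appendix
\section{Proofs of the number theoretic lemmata}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:divisor}}]
Put $b=x(n+k)-1$. As $1\le k\le n$, we have $xn\le b\le2xn$. Since $2x$ divides $n-k-1$, the number $n+k$ is odd, so $b$ is even. For the same reason, $b+1=x(n+k)$ divides $(n+k)(n-k-1)/2=N-\binom{k+1}2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:remainder}}]
Put
\[
K=2^{t+2}q\qquad\text{and}\qquad x=\bigg\lfloor\Big(\frac{K^{t+1}}{2\,t!\,N}\Big)^{1/t}\bigg\rfloor.
\]
The hypotheses give $x\to\infty$ and $x=o(K)$. We take the $t$-th finite difference of the function $k\mapsto N/k$ with step $x$:
\[
\sum_{j=0}^t(-1)^j\binom tj\frac N{K+jx}=\frac{t!\,x^tN}{K(K+x)\cdots(K+tx)}=\frac12+o(1).
\]
The first equality is an identity in $K$ and $x$, which follows by induction on $t$. Suppose that $N$ had remainder at most $q$ modulo each of $K,K+x,\dots,K+tx$. Then every $N/(K+jx)$ would be within $q/K=2^{-t-2}$ of an integer, and the sum would be within $1/4$ of an integer. This is impossible for large $n$. So one of these moduli, all of which are at most $2K$, leaves a remainder greater than $q$.
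\end{proof}

\end{document}
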